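\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bx}{\mathbf{x}}

\title[The Optimal Sub-Poissonian Bound]{The Optimal Sub-Poissonian Bound for a Widom-Rowlinson Jump Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many particles of two types jumping in $\R^d$,
with repulsion between unlike particles. Bara\'nska and Kozitsky proved
that sub-Poissonian states of this system remain sub-Poissonian, the
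constant in the Ruelle bound being multiplied by at most $e^{\alpha t}$,
where $\alpha$ is the mass of the jump kernel $a$. We determine the best
factor $M_a(t)$ that depends only on $a$ and $t$. It is given by a
nonlocal Bellman equation. For every integrable kernel it is
subexponential in $t$, and for bounded kernels with finite first moment
it is asymptotic to an explicit multiple of $t^{d+1}$. We also show that
the order $t^{d+1}$ is attained in a fixed model, and that no model with
a nontrivial interaction admits a Ruelle bound uniform in time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Posing}
The jump version of the Widom-Rowlinson model \cite{WR} was introduced
by Bara\'nska and Kozitsky in \cite{BK}. A particle of type $i=0,1$
attempts jumps according to a kernel $a_i$, and the particles of the
other type reduce the chance that an attempt succeeds. A state of the
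infinite system is called \emph{sub-Poissonian} if its correlation
function of each order $n$ is at most $C^n$. The least such $C$ is the
\emph{type} of the state. It measures how strongly the particles can
cluster.

The main result of \cite{BK} is that a sub-Poissonian state evolves
globally in time within this class, and that its type is multiplied by
at most $\max_i e^{\alpha_i t}$, where $\alpha_i=\int a_i$. For the
one-component Kawasaki model, the local and the global evolution were
obtained in \cite{BKKK} and \cite{BK1}, respectively. Starting from these
results, Kozitsky and R\"ockner \cite{KR1,KR2} constructed the
corresponding Markov processes and proved uniqueness for the
Fokker-Planck equations. To our knowledge, the exponential estimate has
not been improved.

The dynamics conserves particles, and without interaction the type does
not grow at all. It is thus natural to ask whether the type stays bounded
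and, if it does not, what the optimal estimate is. We answer both
questions.

\subsection{Presenting the results}
For a jump kernel $a$, let $v_t$ solve
\begin{equation}\label{eq:v}
\frac{d}{dt}v_t(x)=a(x)+\int_{\R^d}a(x-y)\,[v_t(y)-v_t(x)]_+\,dy,
\qquad v_0=0,
\end{equation}
and set $M_a(t)=1+\int v_t$. Under the assumptions of \cite{BK} we prove
the following.
\begin{itemize}
\item[(a)] The factor $e^{\alpha_i t}$ can be replaced by the strictly
smaller factor $M_{a_i}(t)$ (Theorem \ref{Atm}).
\item[(b)] For every kernel and every time, this factor is the best
possible, even among models with equal potentials (Theorem \ref{Btm}).
\item[(c)] One always has $M_a(t)=e^{o(t)}$, and $t^{-d-1}M_a(t)$ has an
explicit limit. The limit is finite exactly when $a$ is bounded and has a
finite first moment (Theorem \ref{Ctm}).
\item[(d)] In every interacting model, the evolution of a homogeneous
Poisson state has type tending to infinity. In an explicit model the type
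is of exact order $t^{d+1}$ (Theorem \ref{Dtm}).
\end{itemize}
The idea behind (a) is that the interaction can only cancel attempted
jumps. It therefore cannot concentrate the particles better than a
controller who accepts or rejects each attempt at will, and \eqref{eq:v}
is the Bellman equation of this controller. For (b), we build such a
controller out of particles of the other type.

Section \ref{S2} describes the model and quotes what we need from
\cite{BK}. The results are stated and discussed in Section \ref{S3}.
Section \ref{S4} contains the tools, and Sections \ref{S5}--\ref{S7}
contain the proofs of the theorems.

\section{Preliminaries and the Model}\label{S2}

\subsection{Correlation functions}
We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, and $e_1,\dots,e_d$
for the coordinate vectors. The Lebesgue measure of a set $A$ is $|A|$,
and $\|\cdot\|_p$ is the norm of $L^p$.

A configuration is a pair $\gamma=(\gamma_0,\gamma_1)$ of locally finite
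subsets of $\R^d$, and a state is a probability measure on the space
$\Gamma^2$ of such pairs. For $n=(n_0,n_1)\in\mathds{N}_0^2$, put
$|n|=n_0+n_1$. In a string $\bx=(x_1,\dots,x_{|n|})$, the first $n_0$
entries have type $0$ and the others have type $1$. The type of $x_j$ is
denoted by $i(j)$, and $\bx^{j\to y}$ is the string with $x_j$ replaced
by $y$. The correlation function $k_\mu=(k_\mu^{(n)})$ of a state $\mu$
is defined by
\[
\int_{\Gamma^2}\sum_{\bx\in\gamma}G(\bx)\,\mu(d\gamma)
=\int G(\bx)\,k^{(n)}_\mu(\bx)\,d\bx,\qquad G\ge0,
\]
where the sum runs over strings of distinct particles of the prescribed
types. The class $\mathcal P_{\exp}$ of sub-Poissonian states consists of
those $\mu$ for which $k_\mu$ exists and the type
\[
\varkappa(\mu):=\sup_{n\ne0}\|k^{(n)}_\mu\|_\infty^{1/|n|}
\]
is finite. The Poisson state with bounded densities
$\varrho_0,\varrho_1$ has $k^{(n)}(\bx)=\prod_j\varrho_{i(j)}(x_j)$. For
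$\vartheta\in\R$, let $\mathcal K_\vartheta$ be the Banach space of
families $k=(k^{(n)})$, symmetric in the variables of each type, with the
norm $\|k\|_{\mathcal K_\vartheta}=\sup_n
e^{-\vartheta|n|}\|k^{(n)}\|_\infty$.

\subsection{The model}
A \emph{kernel} is a nonnegative even integrable Borel function on
$\R^d$. A \emph{potential} is a function with the same properties which
is also bounded. Given kernels $a_i$ with $\alpha_i=\|a_i\|_1$ and
potentials $\phi_i$, a particle of type $i$ jumps from $x$ to $y$ at rate
\begin{equation}\label{eq:rate}
a_i(x-y)\exp\Big(-\sum_{z\in\gamma_{1-i}}\phi_i(y-z)\Big).
\end{equation}
The correlation functions evolve according to
\begin{equation}\label{eq:hier}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_0=k_{\mu_0},
\end{equation}
where
\begin{equation}\label{eq:L}
(L^\Delta k)(\bx)=\sum_{j=1}^{|n|}\int a_{i(j)}(x_j-y)
\Big[(W^{i(j)}_{x_j}k)(\bx^{j\to y})-(W^{i(j)}_yk)(\bx)\Big]dy.
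\end{equation}
Here
\begin{multline*}
(W^0_yk)(\bx)=\prod_{j:\,i(j)=1}e^{-\phi_0(y-x_j)}\\
\times\sum_{l\ge0}\frac1{l!}\int k^{(n_0,n_1+l)}(\bx,z_1,\dots,z_l)
\prod_{p=1}^l\big(e^{-\phi_0(y-z_p)}-1\big)\,dz_1\cdots dz_l,
\end{multline*}
and $W^1_y$ is obtained by exchanging the types. The following is
contained in \cite[Corollary 3.2, Theorem 3.5, Proposition 4.2 and its
proof]{BK}.

\begin{proposition}\label{BKpn}
{\rm (i)} The operator $L^\Delta$ is bounded from $\mathcal K_\vartheta$
to $\mathcal K_{\vartheta'}$ for $\vartheta<\vartheta'$. For each
$\vartheta$ there is $T_\vartheta>0$ such that
$(L^\Delta)^l:\mathcal K_\vartheta\to\mathcal K_{\vartheta+1}$ has norm
at most $(l/eT_\vartheta)^l$ for all $l\ge1$.

{\rm (ii)} For $\mu_0\in\mathcal P_{\exp}$, the problem \eqref{eq:hier}
has a unique global solution in $\bigcup_\vartheta\mathcal K_\vartheta$,
and $k_t=k_{\mu_t}$ for a unique $\mu_t\in\mathcal P_{\exp}$. If
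$\varkappa(\mu_0)\le C$, then
\begin{equation}\label{eq:old}
0\le k_t^{(n)}\le (Ce^{\alpha_0t})^{n_0}(Ce^{\alpha_1t})^{n_1}.
\end{equation}

{\rm (iii)} If $k_s\in\mathcal K_\vartheta$ and $0\le h<T_\vartheta$,
then $k_{s+h}=\sum_{l\ge0}h^l(L^\Delta)^lk_s/l!$.
\end{proposition}

Throughout, $k_t$ and $\mu_t$ denote this evolution. For
$\mu\in\mathcal P_{\exp}$ and integrable $G\ge0$, one has
\[
\int G\,W^i_yk_\mu\,d\bx=\int_{\Gamma^2}\sum_{\bx\in\gamma}G(\bx)
\prod_{z\in\gamma_{1-i}}e^{-\phi_i(y-z)}\,\mu(d\gamma).
\]
To see this, write each factor with $z$ outside the string as
$1+(e^{-\phi_i(y-z)}-1)$ and expand. The series converges absolutely
because $\varkappa(\mu)<\infty$ and $\phi_i\in L^1$. Consequently, cf.
\cite[Lemma 5.4]{BK},
\begin{equation}\label{eq:W}
0\le W^i_yk_\mu\le k_\mu .
\end{equation}

\section{The Results}\label{S3}

\subsection{The microscopic level}
For a kernel $a$ with $\alpha=\|a\|_1$, set
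\[
(Hu)(x)=\int_{\R^d}a(x-y)\,[u(y)-u(x)]_+\,dy .
\]
Since $|Hu-Hu'|\le a*|u-u'|+\alpha|u-u'|$, the map $H$ is
$2\alpha$-Lipschitz in $L^1(\R^d)$. Hence \eqref{eq:v}, which reads
$\dot v=a+Hv$, has a unique global solution in $L^1(\R^d)$. This solution
is nonnegative.

\begin{definition}
The \emph{concentration factor} of $a$ is $M_a(t)=1+\|v_t\|_1$.
\end{definition}

Our main result consists of the next two statements.

\begin{theorem}\label{Atm}
Let $\mu_0\in\mathcal P_{\exp}$ satisfy
$k_0^{(n)}\le C_0^{n_0}C_1^{n_1}$ for all $n$. Then, for all $t\ge0$ and
all $n$,
\begin{equation}\label{eq:new}
0\le k_t^{(n)}\le\big(C_0M_{a_0}(t)\big)^{n_0}
\big(C_1M_{a_1}(t)\big)^{n_1}\qquad\text{a.e.}
\end{equation}
Moreover, $M_a(t)<e^{\alpha t}$ whenever $\alpha>0$ and $t>0$.
\end{theorem}

\begin{theorem}\label{Btm}
Let $a_0$ be any kernel, and let $t>0$ and $\varepsilon>0$. There exist a
kernel $a_1$ and a potential $\phi$, both bounded and compactly
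supported, a number $C>0$, and a Poisson state $\mu_0$ with both
densities at most $C$, such that in the model with $\phi_0=\phi_1=\phi$
\[
\|k_t^{(1,0)}\|_\infty>C\,\big(M_{a_0}(t)-\varepsilon\big).
\]
\end{theorem}

To describe the growth of $M_a$, we put
\begin{gather*}
m_a=\int|\xi|\,a(\xi)\,d\xi,\\
D_a=\int|\det(\xi_1,\dots,\xi_d)|\,a(\xi_1)\cdots a(\xi_d)\,
d\xi_1\cdots d\xi_d.
\end{gather*}

\begin{theorem}\label{Ctm}
{\rm (a)} For every kernel, $\log M_a(t)=o(t)$ as $t\to\infty$.

{\rm (b)} For every kernel with $\alpha>0$,
\begin{equation}\label{eq:asym}
\lim_{t\to\infty}\frac{M_a(t)}{t^{d+1}}
=\frac{\|a\|_\infty D_a}{(d+1)!}\in(0,+\infty].
\end{equation}
The limit is finite if and only if $\|a\|_\infty<\infty$ and
$m_a<\infty$. In that case, for all $t\ge0$,
\begin{equation}\label{eq:poly}
M_a(t)\le e^2\Big(1+\frac{\|a\|_\infty(2m_a)^d}{d+1}\,t^{d+1}\Big).
\end{equation}

{\rm (c)} For every function $\psi(t)=o(t)$, there is a compactly
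supported kernel with $\limsup_{t\to\infty}M_a(t)e^{-\psi(t)}=\infty$.
\end{theorem}

In Theorem \ref{Btm}, the model and the state depend on $t$. In the next
statement both are fixed.

\begin{theorem}\label{Dtm}
Let $\mu_0$ be the Poisson state with constant densities $C_0,C_1>0$.

{\rm (a)} If $\alpha_0>0$ and $\|\phi_0\|_1>0$, then
$\varkappa(\mu_t)\to\infty$ as $t\to\infty$.

{\rm (b)} If $\phi_0=J\one_{B_1}$ with $J>0$, then
$\varkappa(\mu_t)\ge C_0(1+\alpha_0t)$ for all $t\ge0$.

{\rm (c)} Let $a_0=a_1=\one_{B_{10}}$ and $\phi_0=J\one_{B_1}$ with
$J>0$, and let $\phi_1$ be any potential vanishing outside $B_b$ for some
$b\in(0,1)$. Then there are $c,c'>0$ such that
\[
c\,t^{d+1}\le\varkappa(\mu_t)\le c'\,t^{d+1},\qquad t\ge1.
\]
\end{theorem}

\subsection{The mesoscopic level}
The kinetic equations of the model are
\begin{equation}\label{eq:kin}
\frac{d}{dt}\varrho_{i,t}=(a_i*\varrho_{i,t})\,e^{-\phi_i*\varrho_{1-i,t}}
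-\varrho_{i,t}\,\big(a_i*e^{-\phi_i*\varrho_{1-i,t}}\big),\qquad i=0,1.
\end{equation}
By \cite[Theorem 3.8]{BK}, nonnegative bounded initial data give a unique
nonnegative global solution in $L^\infty$, and it satisfies
$\varrho_{i,t}\le\|\varrho_{i,0}\|_\infty e^{\alpha_it}$. This estimate
improves in the same way as \eqref{eq:old}.

\begin{corollary}\label{Kco}
The solution of \eqref{eq:kin} satisfies
$\varrho_{i,t}\le\|\varrho_{i,0}\|_\infty M_{a_i}(t)$ for all $t\ge0$.
\end{corollary}

\subsection{Comments}

\subsubsection{Related work}
The existence of the evolution and the inequality \eqref{eq:W} are due to
\cite{BK}. There, \eqref{eq:old} is obtained by dropping the loss terms
in \eqref{eq:L}, which amounts to replacing $Hv$ by $a*v$ in
\eqref{eq:v}. Here the gain and loss terms are kept together.

The use of a Bellman equation to bound a controlled process is classical,
and the flow $U_t$ of Section \ref{S4} is a Nisio semigroup; see, e.g.,
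\cite{NR}. The problem of steering a random walk to a prescribed site was
studied for martingale controls in \cite{Alex,AZ,GPZ}. The constant in
\eqref{eq:asym} comes from the volume formulas for zonotopes \cite{Shep}
and zonoids \cite{Vit}. The proof of Theorem \ref{Dtm}(c) borrows the
idea of a travelling ratchet from the physics of Brownian motors
\cite{Reim}.

\subsubsection{The scope of the lower bounds}
Theorem \ref{Dtm} concerns the type, which involves all orders $n$. It
does not assert that a correlation function of a fixed order is unbounded
in time. We also do not determine the growth of the type in each
individual model. For instance, if $\phi_0=\phi_1=J\one_{B_1}$ and the
kernels are nonzero and bounded with finite first moments, we only place
it between the orders $t$ and $t^{d+1}$.

\section{The Controlled Evolution}\label{S4}

\subsection{The Bellman equation}
Fix a kernel $a$. The map $H$ is also $2\alpha$-Lipschitz in the space
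$B_{\rm b}$ of bounded Borel functions and in the space $C_\infty$ of
continuous functions vanishing at infinity, both with the supremum norm.
Let $U_tf$ be the solution of $\dot u=Hu$, $u_0=f$. By Picard iteration,
the solutions in $L^1$, $B_{\rm b}$ and $C_\infty$ agree when $f$ belongs
to more than one of these spaces. The same holds for $v_t$ in $L^1$ and
$B_{\rm b}$ when $a$ is bounded. Clearly $H$ is nonnegative, subadditive
and positively homogeneous.

\begin{lemma}\label{complm}
Let $u,u'$ be $C^1$ curves in $L^1$ or in $B_{\rm b}$ with
$\dot u-Hu\le\dot u'-Hu'$ and $u_0\le u'_0$. Then $u_t\le u'_t$ for all
$t$. Consequently, $U_t$ is monotone, subadditive and positively
homogeneous, $M_a(t)$ is nondecreasing in $a$, and
\begin{equation}\label{eq:comp}
U_tf\le f+f*v_t\quad(0\le f\in L^1),\qquad v_t\le\int_0^tU_sa\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The function $z_t=e^{\alpha t}(u_t-u_t')$ satisfies
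\[
\dot z(x)\le(Hz+\alpha z)(x)=\int a(x-y)\max\{z(x),z(y)\}\,dy
\le(\alpha z_++a*z_+)(x).
\]
Thus $\|(z_t)_+\|\le2\alpha\int_0^t\|(z_s)_+\|\,ds$, and so $z_t\le0$.
The stated properties of $U_t$ and $M_a$ follow at once.

For $f\ge0$ we have $Hf\le a*f$ and $H(f*v_t)\le f*Hv_t$. Hence
\[
H(f+f*v_t)\le f*(a+Hv_t)=\frac{d}{dt}(f+f*v_t),
\]
which gives the first inequality in \eqref{eq:comp}. For the second one,
$V_t=\int_0^tU_sa\,ds$ satisfies
$\dot V_t=a+\int_0^tHU_sa\,ds\ge a+HV_t$.
\end{proof}

\begin{lemma}\label{normlm}
For $0\le f\in L^1$, one has $\|U_tf\|_1\le M_a(t)\|f\|_1$. If $f_r$ are
probability densities supported in $B_r$, then $\|U_tf_r\|_1\to M_a(t)$
as $r\to0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:comp}. For $0\le v\in L^1$, put
\[
\Delta_r(v)=a*f_r+Hv-H(f_r+v)\ge0 .
\]
On $B_r$ we have $\Delta_r(v)\le a*f_r+a*v$. For $x\notin B_r$, the
inequality $p+[q]_+-[p+q]_+\le[-q]_+$ gives
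$\Delta_r(v)(x)\le v(x)\int_{B_r}a(x-y)\,dy$. Therefore
\[
\|\Delta_r(v)\|_1\le\int_{B_{2r}}a+2\int_{B_r}a*v\longrightarrow0,
\qquad r\to0.
\]
The Lipschitz property of $H$ and Gronwall's inequality yield
\[
\|U_tf_r-f_r-v_t\|_1\le e^{2\alpha t}\int_0^t
\big(\|\Delta_r(v_s)\|_1+\|a*f_r-a\|_1\big)\,ds.
\]
The right-hand side tends to zero by dominated convergence.
\end{proof}

We also need an irreducibility property.

\begin{lemma}\label{perlm}
Let $\alpha>0$, and let a measurable function $g$ satisfy $g(x)=g(y)$ for
almost all $(x,y)$ with $a(x-y)>0$. Then $g$ is constant a.e.
\end{lemma}

\begin{proof}
The vectors $\xi$ with $g(\cdot+\xi)=g$ a.e.\ form a group which contains
a set of positive measure. By Steinhaus' theorem this group is $\R^d$.
\end{proof}

\subsection{A controlled particle}
Fix $t>0$. A \emph{mark} is a sample
$\omega=\{(s_l,\xi_l,\theta_l)\}_{l=1}^N$, with $s_1<\dots<s_N$, of the
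Poisson process on $(0,t)\times\R^d\times(0,1)$ with intensity
$ds\,a(\xi)d\xi\,d\theta$. Its elements are called \emph{proposals}. For
$S\subset\{1,\dots,N\}$, put $\xi_S=\sum_{l\in S}\xi_l$. Since
$\E2^N=e^{\alpha t}$, we have
\begin{equation}\label{eq:subset}
\int\E\sum_Sf(x+\xi_S)\,dx=e^{\alpha t}\|f\|_1,\qquad f\ge0.
\end{equation}

A \emph{rule} is a Borel function $w(s,x,y)$ with values in $[0,1]$. It
defines a path $X$ as follows. At time $s_l$, the particle jumps from its
position $x$ to the \emph{target} $y=x+\xi_l$ if $\theta_l<w(s_l,x,y)$.
Otherwise it stays at $x$. By Dynkin's formula, for
$g\in C^1([0,t];B_{\rm b})$ the process
\begin{equation}\label{eq:dyn}
g_s(X_s)-\int_0^s\Big(\dot g_r(X_r)+\int a(X_r-y)w(r,X_r,y)
[g_r(y)-g_r(X_r)]\,dy\Big)dr
\end{equation}
is a martingale.

\begin{lemma}\label{rulelm}
Let $f\in B_{\rm b}$, and let $\bar u$ be a Borel function with
$|\bar u_s(x)-U_{t-s}f(x)|\le\delta$ for all $s$ and $x$. Under the rule
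that accepts a jump if and only if $\bar u_s(y)\ge\bar u_s(x)$, one has
$\E_xf(X_t)\ge U_tf(x)-2\alpha t\delta$. In particular,
\begin{equation}\label{eq:proph}
U_tf(x)\le\E\max_Sf(x+\xi_S).
\end{equation}
\end{lemma}

\begin{proof}
Take $g_s=U_{t-s}f$ in \eqref{eq:dyn}. Then $\dot g=-Hg$ and
\[
w(s,x,y)\,[g_s(y)-g_s(x)]\ge[g_s(y)-g_s(x)]_+-2\delta,
\]
which proves the first claim. For \eqref{eq:proph}, take $\delta=0$ and
note that $X_t=x+\xi_S$ for some $S$.
\end{proof}

\subsection{Finite systems}
Let $\mu_0$ be a Poisson state with densities $\varrho_i\le C$. Give each
particle of type $i$ an independent mark built from $a_i$, and denote the
law of this mark by $\PP_i$. We obtain independent Poisson processes
$\Pi_0$, $\Pi_1$ of marked points $(x,\omega)$, with intensities
$\nu_i=\varrho_i\,dx\otimes\PP_i$.

The \emph{$K$-system} consists of the finitely many particles starting in
$B_K$. Their proposals are examined in chronological order. A proposal of
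a particle of type $i$ with target $y$ is accepted if and only if
$\theta_l<\exp(-\sum_z\phi_i(y-z))$, where $z$ runs over the current
positions of the particles of the other type. This is the jump process
with rates \eqref{eq:rate}.

\begin{lemma}\label{finlm}
The $K$-system has correlation functions $k_s^K$, $s\le t$, which are
bounded in some $\mathcal K_\vartheta$ uniformly in $K$ and $s$.
Moreover, $k^K_t\to k_t$ a.e.\ as $K\to\infty$.
\end{lemma}

\begin{proof}
Each particle is always located at one of the points $x+\xi_S$. By the
multivariate Mecke formula and \eqref{eq:subset}, $k_s^K$ exists and
satisfies \eqref{eq:old}. So $k_s^K$ and $k_s$, $s\le t$, lie in the unit
ball of one space $\mathcal K_\vartheta$.

Apply Dynkin's formula to $\sum_{\bx\in\gamma}G(\bx)$, with $G$ bounded
and compactly supported. This gives
$k^K_{s+h}=k_s^K+\int_0^hL^\Delta k^K_{s+r}\,dr$ when tested against
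$G$. By Proposition \ref{BKpn}(i), $k^K$ is then Lipschitz continuous in
every $\mathcal K_{\vartheta'}$ with $\vartheta'>\vartheta$, and the
identity holds in these spaces. Iterating it, we see that $k^K_{s+h}$ is
given by the series of Proposition \ref{BKpn}(iii) for
$h\le T_\vartheta/2$. The series converges uniformly in $K$.

By dominated convergence, $L^\Delta$ preserves the a.e.\ convergence of
sequences bounded in a space of the scale. Since $k_0^K\to k_0$
pointwise, the claim follows after finitely many time steps.
\end{proof}

In particular, if the $\varrho_i$ are compactly supported, then $\mu_t$
is the law at time $t$ of the finite system formed by all the particles.

\section{The Proof of Theorems \ref{Atm} and \ref{Btm}}\label{S5}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{Atm}]
Fix $t$, $n$ and nonnegative $f_1,\dots,f_{|n|}\in L^1$. Let $H_j$ and
$U^j$ correspond to the kernel $a_{i(j)}$. Put $u^j_s=U^j_{t-s}f_j\ge0$
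and
\[
\Phi(s)=\int\prod_ju^j_s(x_j)\,k_s^{(n)}(\bx)\,d\bx,\qquad 0\le s\le t.
\]
The product is a $C^1$ curve in $L^1$, and $k_s^{(n)}$ is a $C^1$ curve
in $L^\infty$. Exchanging $x_j$ and $y$ in the gain terms of
\eqref{eq:L}, we get
\begin{multline*}
\Phi'(s)=\sum_j\int\prod_{l\ne j}u_s^l(x_l)\Big\{\int a_{i(j)}(x_j-y)
\big[u_s^j(y)-u_s^j(x_j)\big](W_y^{i(j)}k_s)(\bx)\,dy\\
-(H_ju^j_s)(x_j)\,k_s^{(n)}(\bx)\Big\}\,d\bx .
\end{multline*}
By \eqref{eq:W}, the expression in braces is nonpositive. Hence
$\Phi(t)\le\Phi(0)$, and Lemma \ref{normlm} gives
\[
\int\prod_jf_j(x_j)\,k_t^{(n)}(\bx)\,d\bx
\le\prod_jC_{i(j)}\|U^j_tf_j\|_1
\le\prod_jC_{i(j)}M_{a_{i(j)}}(t)\|f_j\|_1 .
\]
Taking indicators of small cubes and applying Lebesgue's differentiation
theorem, we obtain \eqref{eq:new}.

To prove the last claim, integrate \eqref{eq:v} over $x$:
\[
M_a'(t)=\alpha M_a(t)-\iint a(x-y)\min\{v_t(x),v_t(y)\}\,dx\,dy.
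\]
From $v_t\ge ta$ and $\dot v\ge a*v-\alpha v$, we get
$v_t\ge c_t(a+a*a)$ with $c_t>0$ for $t>0$. The double integral is
therefore positive, because
$\iint a(x-y)a(x)(a*a)(y)\,dx\,dy=\int(a*a)^2>0$. Thus
$M_a(t)<e^{\alpha t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Kco}]
Repeat the computation with $|n|=1$. Replace $k_s^{(n)}$ by
$\varrho_{i,s}$ and $(W^i_yk_s)(x)$ by
$\varrho_{i,s}(x)e^{-(\phi_i*\varrho_{1-i,s})(y)}$, which lies in
$[0,\varrho_{i,s}(x)]$.
\end{proof}

\subsection{The optimality}
Here we prove Theorem \ref{Btm}. We write $a=a_0$ and $M=M_a(t)$. The
proof rests on the following observation. An optimal rule forbids a
particle to enter certain sets from outside. An even potential acts in
the same way: a particle of type $1$ that blocks a set $A$ can reach its
post only while no particle of type $0$ is in $A$.

\subsubsection{A nearly optimal rule}
By Lemma \ref{normlm}, there are a continuous compactly supported
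probability density $f$ and a ball $\Lambda$ with
$\int_\Lambda U_tf>M-\varepsilon$. The curve $s\mapsto U_{t-s}f$ is
continuous in $C_\infty$. So it can be approximated uniformly by a finite
linear combination $\bar u$ of indicators of boxes in $[0,t]\times\R^d$.
Let $X$ be the path given by the rule of Lemma \ref{rulelm}, with $X_0$
uniformly distributed in $\Lambda$. For a good enough approximation and a
small enough $C>0$,
\begin{equation}\label{eq:goal}
|\Lambda|\,e^{-C|\Lambda|}\,\E f(X_t)>M-\varepsilon .
\end{equation}

Split $[0,t]$ into finitely many intervals on which $\bar u$ does not
depend on time. Let $(I_j,A_j)$, $j=1,\dots,p$, list all pairs formed by
such an interval and a sublevel set $\{\bar u_s\le c\}$ for $s$ in that
interval. The sets $A_j$ have boundaries of measure zero. A jump from $x$
to $y$ at time $s$ is rejected if and only if
\begin{equation}\label{eq:reject}
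s\in I_j,\quad x\notin A_j,\quad y\in A_j\qquad\text{for some }j.
\end{equation}

We take $\varrho_0=C\one_\Lambda$. With probability
$C|\Lambda|e^{-C|\Lambda|}$ there is exactly one particle of type $0$.
Condition on this event, call the path of that particle $Y$, and build
$X$ from the same initial point and mark. For compactly supported
$\varrho_1$, Lemma \ref{finlm} gives
\[
\|k_t^{(1,0)}\|_\infty\ge\int fk_t^{(1,0)}
\ge C|\Lambda|e^{-C|\Lambda|}\,\E f(Y_t).
\]
In view of \eqref{eq:goal}, it remains to choose $a_1$, $\phi$ and a
compactly supported $\varrho_1\le C$ so that $\PP(Y_t\ne X_t)$ is as
small as we wish.

\subsubsection{An auxiliary system on $\Z$}
Let $\Theta,\beta>0$. For each $j$ and each integer $l\ge1$ with
$l/\beta\in I_j$, place at the site $l\in\Z$ a Poisson number, with mean
$\Theta\beta^l$, of \emph{$j$-tokens}. Every token attempts the steps
$+1$ and $-1$ at rate one each, and is removed at rate $\beta$. All these
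random data are independent of each other and of $X_0$ and its mark. A
step of a $j$-token onto the site $0$ at time $s$ is cancelled if
$X_s\in A_j$. All other steps are performed.

Given $X_0$ and its mark, the number of $j$-tokens at $0$ at time $s$ is
Poisson distributed. Let $\bar n_j(s)$ be its mean, and put
\[
P_j(s)=\sum_{l\ge1:\ l/\beta\in I_j}e^{-\beta s}\frac{(\beta s)^l}{l!}.
\]
By the law of large numbers, $P_j(s)\to\one_{I_j}(s)$ as
$\beta\to\infty$, for every $s>0$ outside $\partial I_j$. Suppose that
$X$ equals $x$ throughout $(s-h,s)$, where $0<h<s$. Then
\begin{equation}\label{eq:tok}
\begin{aligned}
\bar n_j(s)&\le\Theta P_j(s),\\
\bar n_j(s)&\le\Theta e^{-\beta h}&&\text{if }x\in A_j,\\
\bar n_j(s)&\ge\Theta e^{-2t}\big(P_j(s)-e^{-\beta h}\big)
&&\text{if }x\notin A_j.
\end{aligned}
\end{equation}
Indeed, to be at $0$ at time $s$, a token starting at $l$ must survive
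and attempt at least $l$ downward steps. This has probability at most
$e^{-\beta s}s^l/l!$, which gives the first line. If $x\in A_j$, these
steps must be attempted by time $s-h$. The probability is then at most
$e^{-\beta s}(s-h)^l/l!$, which gives the second line. If $x\notin A_j$,
it is enough to survive and to make exactly $l$ attempts by time $s$, all
downward and the last one in $(s-h,s)$. This has probability
$e^{-(\beta+2)s}(s^l-(s-h)^l)/l!$, which gives the third line.

Let $\mathcal E$ be the following event: at each proposal time $s$ of $X$
and for each $j$, there is a $j$-token at $0$ if and only if $s\in I_j$
and $X_{s-}\notin A_j$. The proposal times are finite in number and a.s.\
avoid the endpoints of the $I_j$. So \eqref{eq:tok} and dominated
convergence yield
\[
\lim_{\Theta\to\infty}\ \limsup_{\beta\to\infty}\PP(\mathcal E^c)=0 .
\]
Fix $\Theta$ and $\beta$ such that $\PP(\mathcal E^c)$ is small. On
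$\mathcal E$, by \eqref{eq:reject}, a proposal of $X$ with target $y$ is
rejected exactly when, for some $j$, we have $y\in A_j$ and there is a
$j$-token at $0$.

\subsubsection{The embedding into $\R^d$}
Let $\mathcal Y$ be the finite random set consisting of $X_0$ and all
targets of $X$. Fix $\rho\ge1$ such that $\mathcal Y\subset B_\rho$ with
probability close to one. We use four more parameters: $r\in(0,1)$,
$q\in\mathds N$, and $J,R>0$.

For each $j$, assign the $j$-tokens independently and uniformly to $q$
groups. Number all the groups by $g=1,\dots,pq$, and let $j(g)$ be the
index $j$ of group $g$. Put
\[
z_g=4\rho g\,e_1,\qquad \zeta=4\rho(2pq+1)\,e_1,\qquad
A'_g=A_{j(g)}\cap B_\rho,
\]
and define the even functions
\begin{align*}
\phi(x)&=J\sum_g\big[\one_{A'_g}(z_g+x)+\one_{A'_g}(z_g-x)\big],\\
a_1&=|B_r|^{-1}\big(\one_{B_r(\zeta)}+\one_{B_r(-\zeta)}\big)
+\beta|B_R|^{-1}\one_{B_R}.
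\end{align*}
Let $\varrho_1$ equal $\Theta\beta^l/(q|B_r|)$ on each of the disjoint
balls $B_r(z_g+l\zeta)$ with $l\ge1$ and $l/\beta\in I_{j(g)}$, and let
it vanish elsewhere.

A token of group $g$ at the site $l$ is represented by a particle of type
$1$ at $z_g+l\zeta+\eta$, where $\eta$ is a small error. The proposals
coming from the first two indicators in $a_1$ represent the steps $\pm1$.
Those coming from the third one are called \emph{long}, and the first
long proposal represents the removal. This couples $\Pi_1$ with the
tokens. The numbers $\pm1,\dots,\pm pq$ are distinct modulo $2pq+1$.
Hence, for $y\in B_\rho$, $|\eta|<1$ and $l\in\Z$,
\begin{equation}\label{eq:phi}
\phi\big(y-(z_g+l\zeta+\eta)\big)=J\,\one_{\{l=0\}}\,\one_{A'_g}(y-\eta).
\end{equation}

The number of particles of type $1$ and the total number $N'$ of their
proposals have a joint law which does not depend on $r,q,J,R$. We now
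choose these parameters in turn. Each event listed below is to have
probability close to one.
\begin{itemize}
\item[(i)] All errors satisfy $|\eta|\le r(1+N')$, and $\mathcal Y$ a.s.\
avoids the boundaries of $B_\rho$ and of the $A_j$. Choose $r$ so small
that $r(1+N')$ is less than one and less than the distance from
$\mathcal Y$ to these boundaries.
\item[(ii)] Choose $q$ so large that $\varrho_1\le C$.
\item[(iii)] Choose $J$ so large that all $\theta_l$, in the marks of all
particles, exceed $e^{-J}$.
\item[(iv)] Let $z$ be the initial position of a particle of type $1$,
and let $S$ be a set of its proposals containing a long one. Given the
numbers of particles and of proposals of each kind, the point $z+\xi_S$
lies in the bounded set $F=B_\rho+\operatorname{supp}\phi$ with
probability at most $|F|/|B_R|$. Choose $R$ so large that none of these
points lies in $F$.
\end{itemize}

Consider the intersection of these events with $\mathcal E$ and
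$\{\mathcal Y\subset B_\rho\}$. We claim that on it $Y=X$, and each
particle of type $1$ follows its token until the token is removed. We
argue by induction over all the proposals. By (iv), the first long
proposal of a particle is accepted, and afterwards this particle has no
influence on $Y$. By \eqref{eq:phi}, (i) and (iii), a step of a particle
representing a $j$-token is rejected exactly when it leads to the site
$0$ while $Y\in A_j$. For the same reasons, a proposal of $Y$ with target
$y$ is rejected exactly when, for some $j$, we have $y\in A_j$ and a
$j$-token is at $0$. On $\mathcal E$ this is the decision made by $X$,
and the claim follows.

The probability of the intersection can be made arbitrarily close to one.
This proves Theorem \ref{Btm}.\hfill$\square$

\section{The Proof of Theorem \ref{Ctm}}\label{S6}

\subsection{The upper estimates}
We may assume that $\alpha>0$. Let $Q_R=[-R,R]^d$. If
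$a\le c\one_{Q_R}+a'$ with $a'\ge0$, then Lemmas \ref{complm} and
\ref{normlm} give
\begin{equation}\label{eq:split}
\begin{gathered}
M_a(t)\le1+\int_0^t\|U_sa\|_1\,ds,\\
\|U_sa\|_1\le c\,\|U_s\one_{Q_R}\|_1+\|a'\|_1M_a(s).
\end{gathered}
\end{equation}
By \eqref{eq:proph}, applied with a mark on $(0,s)$,
\begin{equation}\label{eq:union}
\|U_s\one_{Q_R}\|_1\le\E\,\Big|\bigcup_S(Q_R-\xi_S)\Big|.
\end{equation}

Given $\varepsilon>0$, choose $c$ and $R$ such that
$a'=a-\min\{a,c\}\one_{Q_R}$ has mass at most $\varepsilon$. Let $N'$ and
$N''$ be the numbers of the $\xi_l$ inside and outside $Q_R$. They are
independent Poisson variables with means at most $\alpha s$ and
$\varepsilon s$. The union in \eqref{eq:union} is covered by $2^{N''}$
cubes of side $2R(1+N')$. So \eqref{eq:split} gives
\[
M_a(t)\le c_\varepsilon(1+t)^{d+1}e^{\varepsilon t}
+\varepsilon\int_0^tM_a(s)\,ds .
\]
By Gronwall's inequality, $\limsup t^{-1}\log M_a(t)\le2\varepsilon$.
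This proves (a).

Now let $a$ be bounded and $m:=m_a<\infty$. By Hadamard's inequality,
$D_a\le m^d$. The union in \eqref{eq:union} lies in a translate of the
zonotope generated by $2Re_1,\dots,2Re_d,\xi_1,\dots,\xi_N$. The volume
of a zonotope $\sum_l[0,y_l]$ equals the sum of
$|\det(y_{l_1},\dots,y_{l_d})|$ over $l_1<\dots<l_d$; see \cite{Shep}.
The terms containing $d$ of the vectors $\xi_l$ have total expectation
$D_as^d/d!$. Those containing exactly $j<d$ of them have total
expectation at most $\binom dj(2R)^{d-j}(ms)^j$. Taking $R=\delta s$, we
get
\[
\|U_s\one_{Q_{\delta s}}\|_1\le K_\delta s^d,\qquad
K_\delta:=\frac{D_a}{d!}+(2\delta+m)^d-m^d .
\]
Put $\epsilon_\delta(s)=\int_{|\xi|>\delta s}a(\xi)\,d\xi$, so that
$\int_0^\infty\epsilon_\delta(s)\,ds=m/\delta$. By \eqref{eq:split} with
$c=\|a\|_\infty$,
\begin{equation}\label{eq:gron}
M_a(t)\le1+\frac{\|a\|_\infty K_\delta}{d+1}\,t^{d+1}
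+\int_0^t\epsilon_\delta(s)M_a(s)\,ds .
\end{equation}
For $\delta=m/2$ we have $K_\delta\le(2m)^d$, and Gronwall's inequality
gives \eqref{eq:poly}. By \eqref{eq:poly} and dominated convergence, the
integral in \eqref{eq:gron} is $o(t^{d+1})$ for each $\delta>0$. Letting
$t\to\infty$ and then $\delta\to0$, we obtain the upper estimate in
\eqref{eq:asym}.

In all other cases the right-hand side of \eqref{eq:asym} is infinite.
Indeed, $D_a>0$ since the determinant vanishes only on a null set. It
remains to see that $D_a<\infty$ implies $m_a<\infty$, which is obvious
for $d=1$. For $d\ge2$, let $E$ be the linear space of those $p\in\R^d$
for which $\int|p\cdot\xi|a(\xi)\,d\xi<\infty$. If $D_a<\infty$, then $E$
contains the vector product of $\xi_2,\dots,\xi_d$ for a set of strings
$(\xi_2,\dots,\xi_d)$ of positive measure. A vector $y\ne0$ orthogonal to
$E$ would give $\det(y,\xi_2,\dots,\xi_d)=0$ on this set, which is
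impossible. So $E=\R^d$ and $m_a<\infty$.

\subsection{The lower estimate}
By monotonicity in $a$ and the approximation
$\min\{a,l\}\one_{B_l}\uparrow a$, it suffices to prove the lower
estimate in \eqref{eq:asym} for bounded compactly supported $a$. We work
in $B_{\rm b}$. Fix $\varepsilon\in(0,1)$ and put
$A=\{a>(1-\varepsilon)\|a\|_\infty\}$, so that $|A|>0$.

We first show that $u_s=U_s\one_A$ tends to $1$ uniformly on bounded
sets. These functions increase to some $g$ with $\one_A\le g\le1$. Since
$\int_0^\infty Hu_s\,ds\le1$ and $Hu_s\to Hg$ pointwise, we have $Hg=0$.
As $a$ is even, Lemma \ref{perlm} applies and gives $g=1$ a.e. The
continuous functions $a*u_s$ therefore increase to $\alpha$, and by
Dini's theorem they do so locally uniformly. Finally,
$\dot u\ge a*u-\alpha u$ implies
$u_{2s}\ge(1-e^{-\alpha s})\alpha^{-1}\,a*u_s$, which proves the claim.

We have $v_s\ge sa$, and $v_{s+s_0}\ge U_{s_0}v_s$ by Lemma
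\ref{complm}. Hence for every $R$ there is $s_0$ such that
\begin{equation}\label{eq:local}
v_s(x)\ge(1-\varepsilon)^2\|a\|_\infty[s-s_0]_+,\qquad x\in B_R,\ s\ge0.
\end{equation}

Let $Z$ be the symmetric convex body with support function
$h(p)=\int[p\cdot\xi]_+a(\xi)\,d\xi$. Vitale's theorem \cite{Vit} states
that $|Z|=D_a/d!$ when $a$ is a probability density, and the general case
follows by scaling. Choose a norm $\mathsf n$, of class $C^1$ off the
origin, whose unit ball $Z'$ satisfies
$(1-\varepsilon)Z\subset Z'\subset Z$. For $x\ne0$,
\[
h(-\nabla\mathsf n(x))=h(\nabla\mathsf n(x))
\ge\nabla\mathsf n(x)\cdot x/\mathsf n(x)=1 .
\]
The gradient $\nabla\mathsf n$ is continuous and homogeneous of degree
zero. So $\mathsf n(x+\xi)-\mathsf n(x)-\nabla\mathsf n(x)\cdot\xi\to0$
as $|x|\to\infty$, uniformly for $\xi$ in the support of $a$. Hence there
is $R$ such that
\[
\int a(\xi)\,[\mathsf n(x)-\mathsf n(x+\xi)]_+\,d\xi\ge1-\varepsilon,
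\qquad x\notin B_R .
\]

Let $X$ accept exactly those jumps that decrease $\mathsf n$. This rule
makes sense for all times. Let $\sigma$ be the hitting time of $B_R$.
Since $\mathsf n(X_s)\le\mathsf n(X_0)$, Dynkin's formula applies to
$\mathsf n$ and gives $\E_x\sigma\le\mathsf n(x)/(1-\varepsilon)$. By
\eqref{eq:dyn} and $\dot v\ge Hv$, the process $v_{t-s}(X_s)$ is a
nonnegative supermartingale. Stopping it at $\min\{\sigma,t\}$ and using
\eqref{eq:local} and Jensen's inequality, we get
\begin{align*}
v_t(x)&\ge(1-\varepsilon)^2\|a\|_\infty\,\E_x[t-s_0-\sigma]_+\\
&\ge(1-\varepsilon)^2\|a\|_\infty
\Big[t-s_0-\frac{\mathsf n(x)}{1-\varepsilon}\Big]_+ .
\end{align*}
Integration over $x$ yields, for $t>s_0$,
\[
M_a(t)\ge(1-\varepsilon)^{2d+2}\,\|a\|_\infty\,\frac{D_a}{d!}\,
\frac{(t-s_0)^{d+1}}{d+1}.
\]
Since $\varepsilon$ is arbitrary, this completes the proof of (b).

\subsection{Kernels with nearly exponential growth}
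Fix $\alpha,t>0$ and $p\in\mathds N$. Put $\zeta_l=3^{-l}e_1$ for
$1\le l\le p$, and $\rho=3^{-p}/4$. Let $a$ spread the mass $\alpha$
uniformly over the $2p$ balls $B_{\rho/p}(\pm\zeta_l)$. The points
$\sum_l\sigma_l\zeta_l$, $\sigma\in\{-1,0,1\}^p$, are at mutual distances
at least $4\rho$.

Use the following rule: from $B_{2\rho}(\sum_l\sigma_l\zeta_l)$, accept
exactly the displacements lying in $B_{\rho/p}(-\sigma_l\zeta_l)$ for
some $l$ with $\sigma_l\ne0$. A particle starting in
$B_\rho(\sum_l\sigma_l\zeta_l)$ then cancels the nonzero digits one by
one. It is in $B_{2\rho}$ at time $t$ with probability
$(1-e^{-\alpha t/2p})^{\sum_l|\sigma_l|}$. By \eqref{eq:dyn}, every rule
satisfies $\E_xf(X_t)\le U_tf(x)$. Taking $f=\one_{B_{2\rho}}$ in Lemma
\ref{normlm}, we obtain
\[
M_a(t)\ge2^{-d}\big(3-2e^{-\alpha t/2p}\big)^p
\longrightarrow2^{-d}e^{\alpha t},\qquad p\to\infty.
\]

Given $\psi(t)=o(t)$, choose $t_j\to\infty$ with
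$2^{-j}t_j-\psi(t_j)\ge j$. By the above, there are kernels $a^{(j)}$ of
mass $2^{-j}$, supported in $B_1$, with
$M_{a^{(j)}}(t_j)\ge2^{-d-1}\exp(2^{-j}t_j)$. By monotonicity,
$a=\sum_ja^{(j)}$ satisfies (c).\hfill$\square$

\section{The Proof of Theorem \ref{Dtm}}\label{S7}

\subsection{Rare environments}
In this section $\mu_0$ is as in Theorem \ref{Dtm}, and $\Pi_i$, $\nu_i$
are as in Section \ref{S4}. The type involves $n$-th roots of correlation
functions. For this reason it detects any behavior of the particles of
type $1$ whose probability is positive and independent of $n$.

\begin{lemma}\label{rarelm}
Let $0<|A|<\infty$, and let $\mathcal N$ be a set of marked points with
$\nu_0(\mathcal N)<\infty$. Let $\mathcal E$ be an event of positive
probability and $\mathcal G\subset\mathcal N$ a random set, both
depending measurably on $\Pi_1$ only, with $\nu_0(\mathcal G)\ge g$ on
$\mathcal E$. Suppose that on
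$\mathcal E\cap\{\Pi_0\cap\mathcal N\subset\mathcal G\}$, for all large
$K$, every particle of $\Pi_0\cap\mathcal G$ is in $A$ at time $t$ in the
$K$-system. Then $\varkappa(\mu_t)\ge g/|A|$.
\end{lemma}

\begin{proof}
With probability at least
$\PP(\mathcal E)e^{-\nu_0(\mathcal N)}g^l/l!$, the event $\mathcal E$
occurs and $\Pi_0\cap\mathcal N$ consists of exactly $l$ points, all in
$\mathcal G$. These points contribute $l!$ strings in $A^l$. By Lemma
\ref{finlm} and Fatou's lemma,
\[
\big(\varkappa(\mu_t)|A|\big)^l\ge\int_{A^l}k_t^{(l,0)}\,d\bx
\ge\PP(\mathcal E)\,e^{-\nu_0(\mathcal N)}g^l .
\]
Take the $l$-th root and let $l\to\infty$.
\end{proof}

\begin{lemma}\label{statlm}
Let $(z_j)$ be a locally finite family of points, repetitions allowed,
such that $V=\sum_j\phi_0(\cdot-z_j)$ is locally integrable. Let $P_t$ be
the semigroup of the walk that jumps from $x$ to $y$ at rate
$a_0(x-y)e^{-V(y)}$. Then, for every bounded $A$ with $|A|>0$,
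\[
\varkappa(\mu_t)\ge\frac{C_0}{|A|}\int P_t\one_A\,dx .
\]
\end{lemma}

\begin{proof}
Fix $\rho,\varepsilon>0$. Let $\mathcal N$ consist of the marked points
with $x+\xi_S\in B_\rho$ for all $S$, including $S=\emptyset$. Let
$\mathcal G_0$ consist of those points of $\mathcal N$ which end in $A$
under the rule $w=e^{-V(y)}$. Then
$\nu_0(\mathcal G_0)\uparrow C_0\int P_t\one_A$ as $\rho\to\infty$. Put
\[
T_R(y)=\sum_{(z,\omega)\in\Pi_1:\ |z|\ge R}\ \sum_S\phi_0(y-z-\xi_S).
\]
By \eqref{eq:subset}, $\E\int_{B_\rho}T_0<\infty$. So we can choose $R$
such that $\int_{B_\rho}T_R\le\varepsilon$ with positive probability and
$\sum_{|z_j|\ge R}\int_{B_\rho}\phi_0(\cdot-z_j)\le\varepsilon$.

Let $\mathcal E$ be the event that $\int_{B_\rho}T_R\le\varepsilon$, that
the particles of type $1$ starting in $B_R$ have no proposals, and that
the potential $V'$ which they create satisfies
$\int_{B_\rho}|V'-V|\le2\varepsilon$. The last condition holds if these
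particles form a small perturbation of the family $(z_j)_{|z_j|<R}$,
since translations are continuous in $L^1$. By independence,
$\PP(\mathcal E)>0$.

On $\mathcal E$ and for $K>R$, the potential felt by the particles of
type $0$ lies between $V'$ and $V'+T_R$ at all times. So the acceptance
threshold at $y$ differs from $e^{-V(y)}$ by at most
$\Delta(y):=|V'(y)-V(y)|+T_R(y)$. Let $\mathcal G$ consist of the points
of $\mathcal G_0$ such that
\[
\big|\theta_{\max S}-e^{-V(x+\xi_S)}\big|>\Delta(x+\xi_S)
\qquad\text{for all }S\ne\emptyset .
\]
Such a particle moves in the $K$-system exactly as it does under the rule
$w$, and hence ends in $A$. By \eqref{eq:subset}, on $\mathcal E$,
\[
\nu_0(\mathcal G_0\setminus\mathcal G)
\le2C_0e^{\alpha_0t}\int_{B_\rho}\Delta\le6C_0e^{\alpha_0t}\varepsilon .
\]
Apply Lemma \ref{rarelm}, and let $\varepsilon\to0$ and then
$\rho\to\infty$.
\end{proof}

\subsection{Static traps}

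\begin{proof}[Proof of Theorem \ref{Dtm}(a)]
Let $\Phi$ be the periodization of $\phi_0$ on the torus
$\mathds T=\R^d/\ell\Z^d$. Its mean is $\ell^{-d}\|\phi_0\|_1$, and its
essential supremum is at least $\|\phi_0\|_\infty$. So $\Phi$ is not
constant if $\ell$ is large. Fix such an $\ell$ and $\varepsilon>0$.

We claim that some finite sum $V_1$ of translates of $\Phi$ has a
sublevel set $A=\{V_1\le c\}$ with $0<|A|<\varepsilon|\mathds T|$. Let
$F$ be the set on which $\Phi$ equals its essential infimum. If $|F|=0$,
take $V_1=\Phi$ and $c$ slightly above the infimum. Otherwise
$|F|=p|\mathds T|$ with $0<p<1$. The continuous function
$z\mapsto|F\cap(F+z)|$ has mean $p^2|\mathds T|$, so it takes this value
at some $z$. Then $\Phi+\Phi(\cdot-z)$ equals its essential infimum
exactly on a set of measure $p^2|\mathds T|$. Iterating this step proves
the claim.

Put $V=mV_1$ and $w=e^{-V}$, where $m\in\mathds N$. We have
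$e^{mc}\int_Aw\ge|A|$, while $e^{mc}\int_{\mathds T\setminus A}w\to0$ as
$m\to\infty$. Fix $m$ such that $\pi(A):=\int_Aw/\int_{\mathds T}w\ge1/2$.

The walk of Lemma \ref{statlm}, projected to $\mathds T$, is reversible
with respect to $w\,dx$, and $w>0$ a.e. By Lemma \ref{perlm}, its
Dirichlet form vanishes only on constants. By the spectral theorem, its
semigroup satisfies $P_t^{\mathds T}\one_A\to\pi(A)$ in $L^2(w\,dx)$.
These functions are bounded by one, so the convergence also holds in
$L^1(\mathds T,dx)$. Regard $A$ as a subset of a fundamental cube. By
periodicity,
\[
\int_{\R^d}P_t\one_A\,dx=\int_{\mathds T}P^{\mathds T}_t\one_A\,dx
\longrightarrow\pi(A)|\mathds T|.
\]
Lemma \ref{statlm} gives
$\liminf_{t\to\infty}\varkappa(\mu_t)\ge C_0/2\varepsilon$, and
$\varepsilon$ is arbitrary.
\end{proof}

For the remaining claims we need a covering property.

\begin{lemma}\label{coverlm}
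Let $\Lambda\subset\R^d$ be compact. Consider finitely many points $z$ at
mutual distances at least $4$, and radii $r_z\in(0,1/4)$. Then
$\Lambda\setminus\bigcup_zB_{r_z}(z)$ can be covered by finitely many
open unit balls which meet $\Lambda$ and lie at positive distance from
all $B_{r_z/2}(z)$. These properties persist under small shifts of the
centers.
\end{lemma}

\begin{proof}
By compactness it suffices to cover a single point $y$. If
$|y-z|\ge1+3r_z/4$ for all $z$, take the ball centered at $y$. If this
fails for some $z$, take the center $z+(1+3r_z/4)(y-z)/|y-z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dtm}(b)]
Let $r\in(0,1/4)$. Use Lemma \ref{coverlm} near the origin and a fine
lattice away from it. This gives a locally finite family of unit balls
whose union has a complement $A$ with $B_{r/2}\subset A\subset B_r$.
Apply Lemma \ref{statlm} with each center repeated $m$ times, and let
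$m\to\infty$, so that $e^{-V}\to\one_A$. The limiting walk jumps only
into $A$. By Fatou's lemma,
\[
\varkappa(\mu_t)\ge C_0+\frac{C_0}{|A|}\int_{A^c}
\big(1-e^{-t(a_0*\one_A)(x)}\big)\,dx .
\]
As $r\to0$, we have $\|a_0*\one_A\|_\infty\to0$, and therefore
$|A|^{-1}\int_{A^c}a_0*\one_A\to\alpha_0$. The right-hand side thus tends
to $C_0(1+\alpha_0t)$.
\end{proof}

\subsection{A moving trap}
Here we prove Theorem \ref{Dtm}(c). The upper bound follows from
\eqref{eq:new} and \eqref{eq:poly}. In view of (b), it suffices to prove
the lower bound for large $t$. We shall collect the particles from a
volume of order $t^d$ and then deposit them in a set of volume of order
$1/t$.

\subsubsection{Cells and gates}
Put $r=(1-b)/10$ and $q=(1+b)/2$. Define $T$ by
$\exp(-T|B_{r/2}|)=1/192$, and let $n=\lfloor t/6T\rfloor$. The
\emph{level} of $z\in8\Z^d$ is the $\ell^1$-norm of $z/8$. The
\emph{nodes} are the points of $8\Z^d$ of level at most $4n$, with
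$r_z=r$, and the point $z_*=4e_1$, with $r_{z_*}=rt^{-1/d}$.

Apply Lemma \ref{coverlm} to these nodes and to the closed ball $\Lambda$
of radius $32n+20$ about the origin. Place $m$ immobile particles of type
$1$ near each of the resulting centers, and call them \emph{walls}. Every
point of $\Lambda\setminus\bigcup_zB_{r_z}(z)$ is then at distance less
than one from at least $m$ walls. Let the \emph{cell} $S_z$ be the set of
points of $B_{r_z}(z)$ at distance at least one from all walls. It
contains $B_{r_z/2}(z)$. Let $F$ be the set of points of $\Lambda$ which
are at distance less than one from at least one wall, but from fewer than
$m$ walls. We can make $|F|$ as small as we wish by placing the walls
close enough to the centers.

Each node $z$ has a \emph{gate}, made of $m$ more particles of type $1$.
The cell $S_z$ is \emph{closed} if they are all in $B_r(z+qe_1)$, and
\emph{open} if they are all in $B_r(z+2e_1)$. Since $q+2r<1$, a closed
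gate creates the potential $Jm$ on its own cell. It creates no potential
on the other cells, and an open gate creates none on any cell. Since
$q-2r>b$, both gate positions are at distance greater than $b$ from all
cells. Thus particles of type $0$ located in the cells never obstruct the
gates.

We use the following schedule. In the \emph{phase} $[(j-1)T,jT)$,
$j=1,\dots,3n$, the open cells are those of level congruent to $-j$
modulo $3$, and $S_{z_*}$ is closed. On $[3nT,t]$, only $S_{z_*}$ is
open. The \emph{ideal walk} of a marked point of type $0$ accepts exactly
the proposals with targets in the cells scheduled to be open.

\subsubsection{The ideal walk}
Let the ideal walk start in a cell of level at most $n/2$. As
$8+2r<10<8\sqrt2-2r$, in the first $3n$ phases it can pass from a cell
only to the cells at adjacent lattice points. The neighbors of an open
cell are closed, so the walk changes its cell at most once per phase. In
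particular, it stays below level $4n$. If an adjacent cell is open, the
walk fails to move during that phase with probability at most $1/192$.

Group the phases into $n$ cycles, in each of which the residues $2,1,0$
are opened in this order. If no failure occurs in a cycle, the level $l$
changes as follows:
\[
\begin{array}{ll}
0\to0\to1\to0 & \text{if } l=0,\\
l\to l-1\to l-2\to l-3 & \text{if } l\equiv0 \pmod 3,\ l>0,\\
l\to l+1\to l\to l-1 & \text{if } l\equiv1 \pmod 3,\\
l\to l\to l-1\to l-2 & \text{if } l\equiv2 \pmod 3.
\end{array}
\]
So the new level $l'$ is at most $[l-1]_+$ with probability at least
$63/64$, and it is always at most $l+3$. Hence, conditionally on the
past,
\[
\E\,2^{l'}\le2^{[l-1]_+}+\tfrac1{64}\,2^{l+3}\le\tfrac58\,2^l+\tfrac12 .
\]
After $n$ cycles, the expectation of $2^l$ is at most
$(5/8)^n2^{n/2}+4/3$, which is less than $3/2$ for large $n$. Therefore
the walk is in $S_0$ at time $3nT\le t/2$ with probability at least
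$1/2$.

From $S_0$ the walk then jumps to $S_{z_*}$ at rate
$|S_{z_*}|\ge|B_{r/2}|/t$, and it stays there. So it ends in $S_{z_*}$
with probability at least
\[
p:=\tfrac12\big(1-e^{-|B_{r/2}|/2}\big).
\]

\subsubsection{The realization}
Let $\mathcal N_i$ be the set of marked points of type $i$ with
$x+\xi_S\in B_{32n+22}$ for some $S$. By \eqref{eq:subset},
$\nu_i(\mathcal N_i)<\infty$. The particles outside $\mathcal N_i$ create
no potential on $\Lambda$ at any time.

Let $h>0$, and let $\mathcal E$ be the event that
$\Pi_1\cap\mathcal N_1$ consists exactly of the following particles:
\begin{itemize}
\item the walls, which have no proposals and are placed so that
$|F|\le h$;
\item the gate particles, whose initial positions and proposals, if all
accepted, carry out the schedule, each jump occurring within time $h$ of
the scheduled moment.
\end{itemize}
This involves finitely many particles and proposals, and all the required
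jumps are shorter than $10$. Hence $\PP(\mathcal E)>0$.

Let $\mathcal G\subset\mathcal N_0$ be the set of marked points with the
following properties:
\begin{itemize}
\item the ideal walk starts in a cell of level at most $n/2$ and ends in
$S_{z_*}$;
\item all $\theta_l$ exceed $e^{-Jm}$, no target of the ideal walk lies
in $F$, and no proposal occurs within time $h$ of the moments $jT$,
$1\le j\le3n$.
\end{itemize}
For any starting point, the second property fails with probability at
most $\alpha_0te^{-Jm}+th+6n\alpha_0h$. Choose $m$ and $h$ so that this
is at most $p/2$. Then, on $\mathcal E$,
\[
\nu_0(\mathcal G)\ge C_0\,\frac p2\,|B_{r/2}|\cdot
\#\{z\in8\Z^d\text{ of level at most }n/2\}\ge c\,t^d,
\]
with $c>0$ independent of $t$.

Suppose that $\mathcal E$ occurs, that
$\Pi_0\cap\mathcal N_0\subset\mathcal G$, and that $K>32n+22$. By
induction over the proposals, in the $K$-system all gate jumps are
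accepted and the particles of $\Pi_0\cap\mathcal G$ follow their ideal
walks. Indeed, as long as this holds, these particles are in the cells,
so the potential at the target of a gate particle is zero. At a target of
a particle of $\Pi_0\cap\mathcal G$, the potential is zero if the target
lies in an open cell, and it is at least $Jm$ otherwise.

Lemma \ref{rarelm} now applies with $\mathcal N=\mathcal N_0$ and
$A=B_{r_{z_*}}(z_*)$. Since $|A|=|B_r|/t$, it gives
$\varkappa(\mu_t)\ge c\,t^{d+1}/|B_r|$. This completes the proof of
Theorem \ref{Dtm}.\hfill$\square$

\end{document}
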